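\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[matrix,arrow]{xy}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\post}{\operatorname{post}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Dbar}{\overline{\mathbb{D}}}
\newcommand{\CC}{\mathcal{C}}
\providecommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title[A short construction of invariant Peano curves]{A short
  construction of invariant Peano curves for expanding Thurston maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


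\begin{abstract}
  Meyer proved that all sufficiently high iterates $F=f^n$ of an
  \emph{expanding Thurston map} $f\colon S^2\to S^2$ are factors of
  the circle map $z^d$, $d=\deg F$, by way of a \emph{Peano curve}
  that is the end of a pseudo-isotopy. We give a short proof of this
  theorem. It uses a spanning tree in the preimage of a star, and
  needs no invariant Jordan curve. The pseudo-isotopy is written down
  explicitly.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $f\colon S^2\to S^2$ be a \emph{Thurston map}, that is, a branched
covering whose critical points all have finite orbits. It is
\emph{expanding} if the iterated preimages of a Jordan curve through
the postcritical points cut the sphere into arbitrarily small pieces
(see Section~\ref{sec:maps}). Every postcritically finite rational map
with empty Fatou set is an example.

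Our purpose is to give a short proof of the following theorem of Meyer
\cite[Theorem~1.1]{Mey13}.

\begin{theorem}
  \label{thm:main}
  For every expanding Thurston map $f$ there is an $n_0$ with the
  following property. If $n\geq n_0$, $F=f^n$, and $d=\deg F$, then
  some continuous surjection $\gamma\colon S^1\to S^2$ makes the
  diagram
  \begin{equation*}
    \xymatrix{
      S^1 \ar[r]^{z^d} \ar[d]_{\gamma} & S^1 \ar[d]^{\gamma}
      \\
      S^2 \ar[r]_F & S^2
    }
  \end{equation*}
  commute. Moreover, with $S^1$ regarded as the equator of $S^2$, we
  have $\gamma=\Gamma_1|_{S^1}$ for a pseudo-isotopy $\Gamma$ of
  $S^2$.
\end{theorem}

Here a \emph{pseudo-isotopy} is a homotopy $\Gamma\colon
S^2\times[0,1]\to S^2$ such that $\Gamma_0=\id$ and
$\Gamma_t=\Gamma(\cdot,t)$ is a homeomorphism for each $t<1$.

\subsection{Earlier work}

For many quadratic rational maps such a curve comes from the theory of
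\emph{matings} of Rees, Shishikura, and Tan Lei (see \cite{Ree92},
\cite{Shi00}, \cite{Tan92}). Milnor works out one example in
\cite{Mil04}, and Kameyama gives a criterion for the existence of
$\gamma$ in \cite{Kam03}. The counterpart of $\gamma$ for Kleinian
groups is the curve of Cannon and Thurston \cite{CT07}. Meyer applies
his construction to unmate rational maps in \cite{Mey09} and
\cite{Mey11}, and his curves have recently been studied in
\cite{CL26}, \cite{Lou26}, and \cite{AHLZ26}. The only proof of
Theorem~\ref{thm:main} known to us is the original one, which takes up
Sections~3--7 of \cite{Mey13}.

\smallskip
We keep the plan of that proof. A Jordan curve $\CC$ through the
postcritical set $P$ is deformed onto $F^{-1}(\CC)$ by a
pseudo-isotopy $H^0$ that fixes $P$, and $\gamma$ is obtained by
lifting $H^0$ again and again. To find $H^0$ one joins the ``white''
components of $S^2\setminus F^{-1}(\CC)$ into a tree and follows its
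outline. These ideas are Meyer's. So is the observation that branches
added after the tree has reached $P$ do not affect the isotopy class
of the outline.

\subsection{What is different}

The main difficulty in \cite{Mey13} is to make the outline isotopic to
$\CC$ rel.\ $P$. Meyer starts from an $F$-invariant curve $\CC$, whose
existence is itself a substantial theorem
\cite[Theorem~15.1]{BM17}. He analyzes the clusters of tiles on both
sides of $\CC$, and joins them along $\CC$ in a carefully chosen
order, keeping track of the result with non-crossing partitions.

We do not try to follow $\CC$ at all. A disk with $P$ on its boundary
is determined, up to isotopy rel.\ $P$, by any tree inside it whose
leaves are the points of $P$. So it suffices to run disjoint paths
from the points of $P$ to the middle of one side of $\CC$, and to join
them there. There is room for this as soon as the tiles are small.
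After that, \emph{every} extension to a spanning tree, in the ordinary
sense of graph theory, has its outline in the right class. Invariant
curves, non-crossing partitions, and the Epstein--Zieschang isotopy
theorem are not needed.

There are two further changes. The parametrization of $\gamma$, found
in \cite{Mey13} level by level from a Perron--Frobenius eigenvector,
is here corrected once, after passing to the limit. And the fact that
$\Gamma$ can be taken to be a pseudo-isotopy, for which \cite{Mey13}
appeals to the shrinkability of cell-like decompositions, is here read
off from a formula.

\smallskip
Some of our tools are familiar from elsewhere. Arcs are approximated
by paths in $f^{-n}(\CC)$ in the construction of invariant curves
(\cite{BM17}, see also \cite{CFP07}), and invariant trees containing
$P$ were constructed by Hlushchanka \cite{Hlu17}. The preimage of a
star is a standard way to draw a branched covering
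\cite[Chapter~1]{LZ04}. The change of parameter is the classical
semi-conjugacy from a circle map of degree $d$ to $z^d$
\cite[Section~2.4]{KH95}.

\subsection{Outline}

Section~\ref{sec:maps} recalls tiles and their sizes; this is all we
take from the theory of expanding Thurston maps. In
Sections~\ref{sec:approx} and~\ref{sec:gamma} we assume that $H^0$ is
given and construct $\gamma$ and $\Gamma$. Section~\ref{sec:top}
contains the plane topology, and $H^0$ is constructed in
Section~\ref{sec:H0}.

\subsection{Notation}

We identify $S^2$ with $\C\cup\{\infty\}$, so that the equator $S^1$
bounds the open unit disk $\D$. A \emph{disk} is a subset of $S^2$
homeomorphic to $\Dbar$. Its boundary is oriented so that the disk
lies on the left.

A pseudo-isotopy $H$ is an \emph{isotopy} if $H_1$ is a homeomorphism
too. It is \emph{rel.\ $A$} if every $H_t$ fixes $A$ pointwise. If $H$
and $K$ are pseudo-isotopies rel.\ $A$, then so is $H_t\circ K_t$. Two
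sets $X,Y$ are \emph{isotopic rel.\ $A$} if $H_1(X)=Y$ for some
isotopy $H$ rel.\ $A$; this is an equivalence relation. An upper index
on $f$, $F$, $g$, or $\tilde g$ denotes an iterate. On other maps it
is only a label.

\section{Expanding Thurston maps and their tiles}
\label{sec:maps}

A \emph{Thurston map} is an orientation-preserving branched covering
$f\colon S^2\to S^2$ of degree at least $2$ for which the set
\begin{equation*}
  P=\post(f):=\{f^n(c) \mid c \text{ a critical point of } f,\ n\geq 1\}
\end{equation*}
is finite. Note that $P\subset f^{-n}(P)$, and that $f^n$ is a
covering map over $S^2\setminus P$. The map $f$ is \emph{expanding}
if, for some Jordan curve $\CC\supset P$, the largest diameter of a
component of $S^2\setminus f^{-n}(\CC)$ tends to $0$ as
$n\to\infty$. Then the same holds for every such curve, and
$k:=\#P\geq 3$; see \cite[Section~6.1]{BM17}.

Fix an expanding Thurston map $f$. Choose an isotopy $\phi$ such that
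$\phi_1$ maps the set of $k$-th roots of unity onto $P$. If $\Gamma$
satisfies Theorem~\ref{thm:main} for an iterate of $\phi_1^{-1}\circ
f\circ\phi_1$, then $\phi_t\circ\Gamma_t$ does so for the same iterate
of $f$. Hence we may assume from now on that
\begin{equation*}
  P=\{z \mid z^k=1\} \quad\text{and}\quad \CC=S^1.
\end{equation*}

The sphere is a cell complex with vertex set $P$, with the $k$ arcs of
$S^1$ between consecutive points of $P$ as edges, and with the two
closed hemispheres as faces. We use two standard facts.

\begin{enumerate}
\item[(T1)] For each $n\geq 0$ this complex pulls back under $f^n$ to
  a cell decomposition of $S^2$ with vertex set $f^{-n}(P)$ and
  $1$-skeleton $f^{-n}(S^1)$. Each closed cell is mapped by $f^n$
  homeomorphically onto a closed cell of the original complex
  \cite[Proposition~5.16]{BM17}.
\end{enumerate}
These closed cells are the \emph{$n$-vertices}, \emph{$n$-edges}, and
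\emph{$n$-tiles}. An $n$-tile is \emph{white} if $f^n$ maps it onto
$\Dbar$, and \emph{black} otherwise. There are $k\deg f^n$ $n$-edges,
and each lies in exactly one $n$-tile of each color.
\begin{enumerate}
\item[(T2)] There are a metric $\varrho$ inducing the topology of
  $S^2$ (a \emph{visual metric}) and constants $C>0$, $\lambda>1$ such
  that $\diam X\leq C\lambda^{-n}$ for all $n\geq 0$ and all $n$-tiles
  $X$ \cite[Propositions~8.3 and~8.4]{BM17}.
\end{enumerate}
All diameters and distances refer to $\varrho$.

\begin{lemma}[Lifts of paths are small]
  \label{lem:small}
  There is a $\delta>0$ such that the following holds for all $n$ and
  $N$. If $\alpha$ is a path and $f^n\circ\alpha$ can be cut into $N$
  subpaths of diameter less than $\delta$, then $\diam\alpha\leq
  2NC\lambda^{-n}$.
\end{lemma}

\begin{proof}
  For an $n$-vertex $v$ let $W^n(v)$ be the union of those open cells
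  of level $n$ whose closures contain $v$. This is an open set of
  diameter at most $2C\lambda^{-n}$. By (T1), for each $p\in P$ the
  set $f^{-n}(W^0(p))$ is the disjoint union of the sets $W^n(v)$,
  $v\in f^{-n}(p)$. Let $\delta$ be a Lebesgue number of the cover
  $\{W^0(p)\}_{p\in P}$ of $S^2$. Then each of the $N$ subpaths of
  $\alpha$ lies in some $f^{-n}(W^0(p))$ and hence, being connected,
  in a single set $W^n(v)$.
\end{proof}

\section{The approximations $\gamma^m$}
\label{sec:approx}

\subsection{The pseudo-isotopy $H^0$}

We identify $S^1$ with $\R/\Z$ by $x\mapsto e^{2\pi ix}$. A continuous
map $g\colon S^1\to S^1$ is \emph{monotone of degree $d$} if it has a
non-decreasing lift $\tilde g\colon\R\to\R$ with $\tilde g(x+1)=\tilde
g(x)+d$. Such a map may be constant on some arcs.

\begin{prop}
  \label{prop:H0}
  Let $n$ be sufficiently large, $F=f^n$, and $d=\deg F$. Then there
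  is a pseudo-isotopy $H^0$ rel.\ $P$ such that
  \begin{enumerate}
  \item[\upshape(a)] $H^0_1(S^1)=F^{-1}(S^1)$;
  \item[\upshape(b)] the map $g:=F\circ H^0_1|_{S^1}\colon S^1\to S^1$
    is monotone of degree $d$.
  \end{enumerate}
\end{prop}

The proof is given in Section~\ref{sec:H0}. In this section and the
next, $F$ and $H^0$ are fixed as in the proposition, and
$\Lambda:=\lambda^n>1$.

\subsection{Lifting $H^0$}

\begin{lemma}
  \label{lem:lift}
  For every pseudo-isotopy $H$ rel.\ $P$ there is a pseudo-isotopy
  $\widetilde H$ rel.\ $P$ with $F\circ\widetilde H_t=H_t\circ F$ for
  all $t$. It satisfies
  \begin{equation}
    \label{eq:onto}
    \widetilde H_1(F^{-1}(A))=F^{-1}(H_1(A))
    \quad\text{for all } A\subset S^2.
  \end{equation}
\end{lemma}

\begin{proof}
  Let $V=F^{-1}(P)$ and $Z=(S^2\setminus V)\times[0,1)$. The homotopy
  $H_t\circ F$ maps $Z$ into $S^2\setminus P$, so it lifts through $F$
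  to a continuous map $\widetilde H$ on $Z$ with $\widetilde
  H_0=\id$. Every point $(x,t)\in S^2\times[0,1]$ has arbitrarily
  small neighborhoods that meet $Z$ in a non-empty connected set. Thus
  the set of limit values of $\widetilde H$ at $(x,t)$ is a nested
  intersection of continua, hence a continuum. It lies in the finite
  set $F^{-1}(H_t(F(x)))$, so it is a single point. Therefore
  $\widetilde H$ extends continuously to $S^2\times[0,1]$, and
  $F\circ\widetilde H_t=H_t\circ F$ holds throughout.

  For $v\in V$ the path $t\mapsto\widetilde H_t(v)$ stays in the
  finite set $V$. So $\widetilde H$ fixes $V\supset P$ pointwise. For
  $t<1$ and $x\in S^2$ the map
  \begin{equation}
    \label{eq:fiber}
    \widetilde H_t\colon F^{-1}(x)\to F^{-1}(H_t(x))
  \end{equation}
  is bijective: if $x\in P$ it is the identity, and otherwise it is
  given by lifting a path in $S^2\setminus P$. Hence $\widetilde H_t$
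  is a continuous bijection of $S^2$, i.e., a homeomorphism.

  Finally let $y\in F^{-1}(H_1(x))$. Since $F$ is open, the distance
  from $y$ to $F^{-1}(H_t(x))=\widetilde H_t(F^{-1}(x))$ tends to $0$
  as $t\nearrow 1$. As $F^{-1}(x)$ is finite, it follows that
  \eqref{eq:fiber} is onto for $t=1$ as well. This gives
  \eqref{eq:onto}.
\end{proof}

For $m\geq 0$ let $H^{m+1}$ be the lift of $H^m$ given by the
lemma. Then $F^m\circ H^m_t=H^0_t\circ F^m$. By uniform continuity
there is an $N$ such that each path $t\mapsto H^0_t(x)$ can be cut
into $N$ subpaths of diameter less than $\delta$. So
Lemma~\ref{lem:small} yields
\begin{equation}
  \label{eq:tracks}
  \varrho(H^m_t(x),x)\leq 2NC\Lambda^{-m}
  \quad\text{for all } x\in S^2,\ t\in[0,1].
\end{equation}

\subsection{Passing to the limit}

We compose all the $H^m$, starting them one after another but letting
them finish together. Put $s_m(t):=\max\{0,\,1-2^m(1-t)\}$, and define
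\begin{equation*}
  \Phi^0_t:=\id,\qquad
  \Phi^{m+1}_t:=H^m_{s_m(t)}\circ\Phi^m_t,\qquad
  \gamma^m:=\Phi^m_1|_{S^1}.
\end{equation*}

\begin{lemma}
  \label{lem:limit}
  The maps $\Phi^m$ converge uniformly on $S^2\times[0,1]$ to a
  pseudo-isotopy $\Phi$. The curve $\gamma^\infty:=\Phi_1|_{S^1}$ maps
  $S^1$ onto $S^2$, and
  \begin{equation}
    \label{eq:semi}
    F^m\circ\gamma^m=g^m,\qquad
    F\circ\gamma^\infty=\gamma^\infty\circ g.
  \end{equation}
\end{lemma}

\begin{proof}
  By \eqref{eq:tracks} the uniform distance between $\Phi^{m+1}$ and
  $\Phi^m$ is at most $2NC\Lambda^{-m}$. So the uniform limit $\Phi$
  exists and is continuous. We have $\Phi_0=\id$, since
  $s_m(0)=0$. If $t<1$, then $s_m(t)<1$ for all $m$, and $s_m(t)=0$
  for all large $m$. Thus $\Phi_t$ is a composition of finitely many
  homeomorphisms.

  Since $s_m(1)=1$, we have $\gamma^{m+1}=H^m_1\circ\gamma^m$.
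  Property (a) and \eqref{eq:onto} show inductively that $H^m_1$ maps
  $F^{-m}(S^1)$ onto $F^{-m-1}(S^1)$. Hence
  $\gamma^m(S^1)=F^{-m}(S^1)$. By (T2) every point of $S^2$ is within
  $C\Lambda^{-m}$ of this set. So the compact set $\gamma^\infty(S^1)$
  is dense, and therefore equal to $S^2$.

  On $S^1$ we have
  \begin{equation*}
    F\circ\gamma^{m+1}
    =F\circ H^m_1\circ\dots\circ H^1_1\circ H^0_1
    =H^{m-1}_1\circ\dots\circ H^0_1\circ F\circ H^0_1
    =\gamma^m\circ g.
  \end{equation*}
  The first identity in \eqref{eq:semi} follows by induction, the
  second by letting $m\to\infty$.
\end{proof}

\section{Construction of $\gamma$ and $\Gamma$}
\label{sec:gamma}

It remains to replace $g$ by $z^d$ in \eqref{eq:semi}. Let $\tilde g$
be a lift of $g$. The function $\tilde g(x)-dx$ is periodic, so its
absolute value is bounded by some $M$. Then $\abs{d^{-m-1}\tilde
g^{m+1}-d^{-m}\tilde g^m}\leq Md^{-m-1}$, and the limit
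\begin{equation*}
  \sigma:=\lim_{m\to\infty}d^{-m}\tilde g^m
\end{equation*}
is uniform on $\R$. The function $\sigma$ is continuous and
non-decreasing, and
\begin{equation}
  \label{eq:sigma}
  \sigma(x+1)=\sigma(x)+1,\qquad \sigma(\tilde g(x))=d\,\sigma(x).
\end{equation}
It induces a surjection of $S^1$, which we also call $\sigma$.

\begin{lemma}
  \label{lem:fibers}
  The curve $\gamma^\infty$ is constant on each fiber of
  $\sigma\colon S^1\to S^1$.
\end{lemma}

\begin{proof}
  Two distinct points of a fiber are represented by real numbers $a<b$
  with $\sigma(a)=\sigma(b)$. By \eqref{eq:sigma} the function
  $\sigma$ takes the same value at $\tilde g^m(a)$ and $\tilde
  g^m(b)$, which forces $\tilde g^m(b)<\tilde g^m(a)+1$. So on $[a,b]$
  the path $F^m\circ\gamma^m=g^m$ moves monotonically through less
  than one turn of $S^1$. It can therefore be cut into a number of
  subpaths of diameter less than $\delta$ that is bounded
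  independently of $m$. Lemma~\ref{lem:small} gives
  $\diam\gamma^m([a,b])\to 0$, and so
  $\gamma^\infty(a)=\gamma^\infty(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming
  Proposition~\ref{prop:H0}]
  Describe points of $S^2$ by their longitude $x\in\R/\Z$ and height
  $y\in[-1,1]$, the equator being $\{y=0\}$. Let
  \begin{equation*}
    R_t(x,y):=\bigl((1-s)x+s\,\sigma(x),\,y\bigr),
    \quad\text{where } s=t(1-\abs{y}).
  \end{equation*}
  Then $R_0=\id$, and $R_t$ maps each circle of latitude onto
  itself. It does so injectively when $s<1$. The only other case is
  $t=1$, $y=0$, and $R_1|_{S^1}=\sigma$.

  The map $(z,t)\mapsto(R_t(z),t)$ is a continuous surjection of the
  compact Hausdorff space $S^2\times[0,1]$ onto itself, hence a
  quotient map. By Lemma~\ref{lem:fibers}, $\Phi$ is constant on its
  fibers. So there is a continuous map $\Gamma\colon
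  S^2\times[0,1]\to S^2$ with
  \begin{equation*}
    \Gamma_t\circ R_t=\Phi_t\quad\text{for all } t\in[0,1].
  \end{equation*}
  It is a pseudo-isotopy, because $\Gamma_t=\Phi_t\circ R_t^{-1}$ for
  $t<1$. The curve $\gamma:=\Gamma_1|_{S^1}$ satisfies
  $\gamma\circ\sigma=\gamma^\infty$, so it is onto. By \eqref{eq:semi}
  and \eqref{eq:sigma},
  \begin{equation*}
    F(\gamma(\sigma(x)))=\gamma^\infty(g(x))=\gamma(\sigma(g(x)))
    =\gamma(d\,\sigma(x))
  \end{equation*}
  for all $x\in\R/\Z$. Since $\sigma$ is onto, this says that
  $F(\gamma(z))=\gamma(z^d)$ for all $z\in S^1$.
\end{proof}

\section{A topological lemma}
\label{sec:top}

We need three classical facts from plane topology; see
\cite[Sections~10 and~11]{Moi77}.
\begin{itemize}
\item \emph{Sch\"onflies theorem.} Each side of a Jordan curve in
  $S^2$ is the interior of a disk. In particular, a homeomorphism
  between two Jordan curves extends over chosen sides.
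\item \emph{Tameness.} Every finite graph embedded in the plane is
  carried to a polygonal one by a homeomorphism of the plane.
\item \emph{Alexander trick.} A homeomorphism of a disk that fixes the
  boundary pointwise is isotopic to the identity rel.\ the
  boundary. If it fixes a given interior point, the isotopy can be
  chosen to fix that point too (cone from it).
\end{itemize}

\begin{definition}
  A \emph{spine} of a disk $D$ is a finite embedded tree $T\subset D$
  such that $P$ is the set of leaves of $T$, and $T\cap\partial D=P$.
\end{definition}

\begin{lemma}
  \label{lem:spine}
  Two disks $D,D'$ with a common spine $T$ are isotopic rel.\ $P$.
\end{lemma}

\begin{proof}
  Cut $S^2$ open along the (tame) tree $T$. We obtain a closed disk
  $Q$ and a quotient map $Q\to S^2$ that sends the interior of $Q$
  homeomorphically onto $S^2\setminus T$, and sends $\partial Q$ once
  around $T$. Each leaf of $T$ has exactly one preimage; call these
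  $k$ points of $\partial Q$ the \emph{corners}. The preimage $J$ of
  $\partial D$ is mapped bijectively onto $\partial D$. So it is a
  Jordan curve, and it meets $\partial Q$ exactly in the corners.

  The corners divide $J$ into $k$ crosscuts of $Q$. Each crosscut
  joins two corners that are consecutive on $\partial Q$, because the
  rest of $J$ is connected and contains all other corners. As $k\geq
  3$, each consecutive pair is joined exactly once. Hence $J$ divides
  $Q$ into $k$ bigons and one $k$-gon. The same holds for the preimage
  $J'$ of $\partial D'$.

  Take a homeomorphism $\partial Q\cup J\to\partial Q\cup J'$ that is
  the identity on $\partial Q$, and extend it over these $k+1$ regions
  by the Sch\"onflies theorem. By the Alexander trick the result is
  isotopic to the identity rel.\ $\partial Q$. The isotopy descends to
  an isotopy of $S^2$ rel.\ $T$ that takes $\partial D$ to $\partial
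  D'$. It takes $D$ to $D'$, since these are the sides that contain
  $T\setminus P$.
\end{proof}

\section{Construction of $H^0$}
\label{sec:H0}

We now prove Proposition~\ref{prop:H0}. In this section $F=f^n$,
$d=\deg F$, and ``tile'', ``edge'', and ``vertex'' mean $n$-tile,
$n$-edge, and $n$-vertex.

\subsection{The graph of spokes}

Consider the preimage of the star formed by the radii $[0,p]$,
\begin{equation*}
  G:=F^{-1}\Bigl(\,\bigcup_{p\in P}[0,p]\Bigr).
\end{equation*}
Each white tile contains one point of $F^{-1}(0)$, its \emph{center},
and $k$ arcs of $G$, its \emph{spokes}, which join the center to the
$k$ vertices of the tile. We regard $G$ as a graph whose nodes are the
centers and the vertices, linked by the spokes.

Let $A\subset S^2$ be connected. The tiles that meet $A$ have a
connected union. So do their boundaries, since distinct tiles can
intersect only in boundary points. Each edge in these boundaries lies
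in a white tile; replace it by the two spokes of that tile that lead
to its endpoints. The result is a subgraph $G(A)\subset G$ such that
\begin{enumerate}
\item[(G1)] $G(A)$ is connected, and contains all vertices of all
  tiles that meet $A$;
\item[(G2)] every point of $G(A)$ is within $2C\lambda^{-n}$ of $A$.
\end{enumerate}
In particular $G=G(S^2)$ is connected.

\subsection{A tree in the right isotopy class}

For $p\in P$ let
\begin{equation*}
  \Sigma_p:=\{re^{i\theta}p \mid 0<r<\infty,\ \abs{\theta}<\pi/k\}.
\end{equation*}
These open sectors are pairwise disjoint, and their closures in $S^2$
are disks. By (G2) there is an $n_0$ such that for all $n\geq n_0$
\begin{equation}
  \label{eq:large}
  G\bigl(\tfrac12\Dbar\bigr)\subset\D
  \qquad\text{and}\qquad
  G\bigl([\tfrac12p,p]\bigr)\subset\Sigma_p
  \quad\text{for all } p\in P.
\end{equation}
We assume $n\geq n_0$ from now on.

\begin{lemma}
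  \label{lem:tree}
  The graph $G$ has a subtree $T$, with $P$ as its set of leaves, that
  is isotopic rel.\ $P$ to a spine of $\Dbar$.
\end{lemma}

\begin{proof}
  Let $G_0:=G(\frac12\Dbar)\subset\D$. By (G1) the connected graph
  $G([\frac12p,p])$ contains the vertex $p$, and it shares with $G_0$
  the vertices of a tile containing $\frac12p$. So it contains a
  simple path $\alpha_p$ from a node $a_p\in G_0$ to $p$ that meets
  $G_0$ only in $a_p$. The arcs $\alpha_p\subset\Sigma_p$ are pairwise
  disjoint. Let $T_0$ be a minimal connected subgraph of $G_0$ that
  contains all $a_p$. It is a tree, and its leaves are among the
  $a_p$. Hence
  \begin{equation*}
    T:=T_0\cup\bigcup_{p\in P}\alpha_p
  \end{equation*}
  is a tree whose set of leaves is $P$.

  Only the arcs $\alpha_p$ can leave $\D$. Let $b_p$ be the first
  point of $S^1$ that is reached when following $\alpha_p$ from
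  $a_p$. The subarc of $\alpha_p$ from $b_p$ to the leaf $p$ has a
  neighborhood in $\Sigma_p$ that misses $T_0$. Since $\alpha_p$ is
  tame, there is a homeomorphism supported in this neighborhood that
  slides $p$ back along $\alpha_p$, mapping $\alpha_p$ onto its subarc
  from $a_p$ to $b_p$. Follow it by a homeomorphism that changes only
  the arguments of points of $\Sigma_p$ and takes $b_p$ to $p$. The
  composition $\psi_p$ fixes $p$, and is the identity outside
  $\Sigma_p$. By the Alexander trick in $\overline{\Sigma}_p$, it is
  isotopic to the identity rel.\ $P$.

  Let $\psi$ be the composition of all the $\psi_p$. The sliding maps
  take $T\setminus P$ into $\D$, and the changes of argument preserve
  $\D$. So $\psi(T)$ is a spine of $\Dbar$.
\end{proof}

Equivalently, $T$ is a spine of a disk that is isotopic to $\Dbar$
rel.\ $P$. Together with Lemma~\ref{lem:spine} this shows that
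\begin{equation}
  \label{eq:class}
  \text{every disk with spine $T$ is isotopic to $\Dbar$ rel.\ $P$.}
\end{equation}

\subsection{Thickening a spanning tree}

Since $G$ is connected, $T$ is contained in a spanning tree $\widehat
T$ of $G$. We fix any one.

Let $v$ be a vertex, and let $q$ be the local degree of $F$ at
$v$. For small $\epsilon>0$ there are a closed neighborhood $U_v$ of
$v$ and a homeomorphism $\zeta=\zeta_v\colon U_v\to 3\Dbar$ with
$\zeta(v)=0$ such that $F=F(v)\exp(\epsilon\zeta^q)$ on $U_v$. We
choose the $U_v$ pairwise disjoint. In the coordinate $\zeta$ the
tiles meet $U_v$ in $2q$ equal sectors of alternating colors, and
$G\cap U_v$ consists of the bisectors of the white sectors. Define
three kinds of disks (see Figure~\ref{fig:D}).
\begin{itemize}
\item The \emph{core} of a white tile $X$ is obtained from $X$ by
  removing the sets $\{\abs{\zeta_v}<2\}$ at its $k$ vertices $v$.
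\item The \emph{hub} of a vertex $v\notin P$ is
  $\{\abs{\zeta_v}\leq1\}$. The hub of $v\in P$ is the same set with
  the interior of one of the black tiles at $v$ removed, so that $v$
  lies on its boundary.
\item The \emph{band} of the spoke from the center of $X$ to $v$ is
  $X\cap\{1\leq\abs{\zeta_v}\leq2\}$.
\end{itemize}
Let $D$ be the union of all cores, all hubs, and the bands of the
spokes that belong to $\widehat T$. Let
$B:=\bigcup_v\{\abs{\zeta_v}\leq 2\}$.

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[scale=0.6]
    \fill[gray!35] (0,0) circle (1);
    \begin{scope}[xshift=8cm]
      \fill[gray!35] (0,0) -- (30:1) arc (30:330:1) -- cycle;
    \end{scope}
    \foreach \sh in {0,8} {
      \begin{scope}[xshift=\sh cm]
        \foreach \an in {30,150} {
          \fill[gray!35,rotate=\an]
            (0,0) -- (0:3) arc (0:60:3) -- cycle;
        }
        \fill[gray!35] (270:2) -- (270:3) arc (270:330:3)
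          -- (330:2) arc (330:270:2) -- cycle;
        \foreach \an in {30,90,150,210,270,330} {
          \draw[dotted] (0,0) -- (\an:3);
        }
        \draw[thick] (60:3) -- (0,0) -- (180:3);
        \draw[dashed] (0,0) -- (300:3);
        \fill (0,0) circle (0.1);
      \end{scope}
    }
    \node at (0,-3.7) {$v\notin P$};
    \node at (8,-3.7) {$v\in P$};
  \end{tikzpicture}
  \caption{The set $D$ (shaded) in $U_v$, for $q=3$. Edges are
    dotted. The two solid spokes belong to $\widehat T$, the dashed
    one does not.}
  \label{fig:D}
\end{figure}

\begin{lemma}
  \label{lem:D}
  The set $D$ is a disk with spine $T$, and $D\setminus
  B=F^{-1}(\Dbar)\setminus B$.
\end{lemma}

\begin{proof}
  Distinct white tiles meet only in vertices. So the cores and hubs
  are pairwise disjoint disks, one for each node of $G$. The bands are
  pairwise disjoint as well. The band of a spoke meets only the core
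  and the hub that belong to the two ends of the spoke, and it meets
  each of them in a common boundary arc. Since $\widehat T$ is a
  spanning tree, $D$ can be assembled by attaching one disk at a time
  along a single boundary arc. Hence $D$ is a disk.

  A spoke of $\widehat T$ runs inside its white tile through the core,
  the band, and the hub. So it lies in the interior of $D$, except
  possibly for the vertex at which it ends. A vertex lies on $\partial
  D$ exactly if it belongs to $P$. Thus $T\subset D$ and
  $T\cap\partial D=P$.

  Finally, hubs and bands lie in $B$, and outside $B$ each white tile
  agrees with its core.
\end{proof}

\subsection{Collapsing to the edges}

\begin{proof}[Proof of Proposition~\ref{prop:H0}]
  By Lemma~\ref{lem:D} and \eqref{eq:class} there is an isotopy $L$
  rel.\ $P$ with $L_1(\Dbar)=D$. The homeomorphism $L_1$ preserves the
  orientation of $S^2$, so $L_1\colon S^1\to\partial D$ preserves
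  orientation too.

  Let $K_t$ be the identity outside the sets $U_v$, and let it be
  given in each $U_v$ by
  \begin{equation*}
    \zeta\mapsto\bigl(1-t+t\max\{0,\abs{\zeta}-2\}\bigr)\,\zeta.
  \end{equation*}
  This is a pseudo-isotopy that fixes every vertex. Hence
  $H^0_t:=K_t\circ L_t$ is a pseudo-isotopy rel.\ $P$.

  As $B$ is closed, Lemma~\ref{lem:D} shows that $\partial D\setminus
  B=F^{-1}(S^1)\setminus B$. This set consists of $kd$ open arcs
  $E\setminus B$, one for each edge $E$. Along $E\setminus B$ the disk
  $D$ lies on the same side as the white tile containing $E$. The map
  $K_1$ stretches $E\setminus B$ homeomorphically onto the interior of
  $E$, preserving its direction, and collapses each component of $B$
  to a vertex. So as $z$ goes once around $S^1$, the point $H^0_1(z)$
  runs through every edge exactly once, with the white tile on its
  left, and rests at a vertex for the remaining time. This proves (a).

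  Since $F$ preserves orientation, it maps an edge with the white tile
  on its left homeomorphically onto a counterclockwise arc of $S^1$,
  which is $1/k$ of a full turn. Therefore $F(H^0_1(z))$ never moves
  backwards, and it makes $kd/k=d$ turns in all. This proves (b).
\end{proof}

With this, Theorem~\ref{thm:main} is established.

\section{Concluding remarks}

The iterate is taken only to ensure the inclusions \eqref{eq:large},
and these are used only in Lemma~\ref{lem:tree}. Thus the conclusion
of Theorem~\ref{thm:main} holds for any $n\geq 1$ for which $G$ has a
subtree that is isotopic rel.\ $P$ to a spine of $\Dbar$.

Our $H^0_1$ is constant on some arcs of $S^1$, which
\cite[Section~3]{Mey13} does not allow. This is what lets us use a
plain radial collapse at the vertices. The map $g$ is constant on the
same arcs, so they lie in fibers of $\sigma$ by \eqref{eq:sigma}, and
the change of parameter in Section~\ref{sec:gamma} removes them.

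\end{document}
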